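\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\gen}{\mathrm{MR}(G,\R)}
\newcommand{\inc}{\mathrm{MR}(G,\R_{\ge 0})}

\title{Metric Repair on Graphs by Raising and Lowering Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Measured distances often violate the triangle inequality. The \emph{graph metric repair} problem asks for the least number, $\opt$, of edge weights that must be changed to remove all violations from a weighted graph. Fan, Gilbert, Raichel, Sonthalia and Van Buskirk proved that it is fixed parameter tractable on $\varsigma$-chordal graphs, in which no chordless cycle has more than $\varsigma$ edges. Their running time is $O((2\varsigma\opt^{\varsigma})^{\opt+1}n^{\varsigma})$.

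We give a short, self-contained proof of this theorem. Take a chordless cycle made of an edge and a strictly lighter shortest path between its ends. Either raise an edge of the path to the maximum weight, or lower the edge to the weight of the path. A one-line inequality shows that some branch raises and lowers each edge of an optimal solution at most once, and touches nothing else. The same argument improves the running time to $O((4(\varsigma-1))^{\opt}n^3)$, and it covers the increase only version directly.
\end{abstract}

\section{Introduction}

Methods for clustering, searching and embedding data commonly rely on the triangle inequality, and a few faulty measurements are enough to destroy it. Gilbert and Jain~\cite{GJ} and Fan, Raichel and Van Buskirk~\cite{FRV} proposed correcting a distance matrix by altering as few entries as possible. Fan, Gilbert, Raichel, Sonthalia and Van Buskirk~\cite{FGRSV} extended the question to graphs:
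\begin{quote}
How few edge weights of a positively weighted graph must be changed so that every edge becomes a shortest path between its ends?
\end{quote}
Alongside hardness and approximation results, they showed that the problem is fixed parameter tractable (FPT) in the solution size on $\varsigma$-chordal graphs. This settled a question of~\cite{FRV}, and it is the theorem we reprove.

The original proof grows a set of edges to be changed, and assigns weights only at the end. Since the new weights are unknown during the search, it has to anticipate every cycle they might break. For each subset of fewer than $\varsigma$ chosen edges, it enumerates the chordless cycles meeting the chosen set in that subset and keeps two extremal ones. An exchange argument then shows that these representatives suffice.

Two recent papers give faster algorithms on complete graphs. Bandyapadhyay et al.~\cite{BLL} obtain time $2^{O(k)}n^{O(1)}$ for solution size $k$ by random separation and derandomization. Their main lemma chooses cycles certifying the minimality of a solution so that together they use at most $10k$ further edges, and its proof uses that all chords are present. Fomin, Golovach and More~\cite{FGM} give a $9^kn^{O(1)}$ time branching algorithm for the ultrametric analogue, in which an edge may also be altered several times. For other directions, see~\cite{CFLM} on approximation and~\cite{EGT} on bounded treewidth and planar graphs. For general $\varsigma$, we know of no earlier proof other than that of~\cite{FGRSV}.

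\bigskip\noindent\textbf{Contributions and Results:}
\begin{itemize}[nosep]
\item We prove the FPT theorem by branching on a \emph{single} cycle and changing weights \emph{during} the search. No representative cycles, exchange argument or random separation are needed, and neither is the characterization of solutions as covers of broken cycles. The only outside tool is the Floyd--Warshall algorithm.
\item The running time is $O((4(\varsigma-1))^{\opt}n^3)$ (Theorem~\ref{thm:main}). It is single exponential in $\opt$, and $\varsigma$ no longer appears in the exponent of $n$. On complete graphs it is $O(8^{\opt}n^3)$.
\item The two consequences drawn in~\cite{FGRSV} follow in stronger form. The increase only version needs no separate reduction, and there are at most $\binom{2\opt}{\opt}(\varsigma-1)^{\opt}$ optimal supports (Corollary~\ref{cor:count}).
\end{itemize}

\section{Preliminaries}

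\subsection{Notation and problem definition}

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices. A \textbf{weighting} is a function $c\colon E\to\R_{>0}$. Weightings are compared edge by edge, and $c(P)$ is the total weight of a path $P$. A cycle formed by an edge $h$ and a path $P$ is \textbf{broken} if $c(h)>c(P)$. A weighting with no broken cycle is \textbf{metric}. Equivalently, $c(e)\le c(P)$ for every edge $e$ and every path $P$ joining its ends.

For an edge $e$, let $d_c(e)$ be the least weight of a path joining its ends, where $e$ itself counts as such a path. Thus $d_c\le c$, with equality exactly when $c$ is metric. The weighting $d_c$ is always metric, because shortest path distances obey the triangle inequality. Also, $c\le c'$ implies $d_c\le d_{c'}$.

\begin{problem}
The input is $G$ with a weighting $w$. A \textbf{solution} to $\gen$ is a metric weighting $x$. A solution to the \textbf{increase only} version $\inc$ must also satisfy $x\ge w$. The \textbf{support} of $x$ is $\{e: x(e)\ne w(e)\}$. Find a solution whose support has the minimum size, denoted $\opt$.\footnote{Allowing zero or negative repaired weights changes nothing. Lemma~\ref{lem:target} does not use the sign of $x$, and it yields a positive solution supported within the support of $x$.}
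\end{problem}

We treat both versions at once, and ``solution'' always refers to the version being solved. Put $M=\max_e w(e)$. The constant weighting $M$ is a solution to both, so $\opt$ is defined.

A \textbf{chord} of a cycle is an edge of $G$ joining two non-consecutive vertices of the cycle. For $\varsigma\ge3$, the graph is \textbf{$\varsigma$-chordal} if every chordless cycle has at most $\varsigma$ edges. Running times count additions and comparisons of weights at unit cost.

\subsection{Previous results}

The following statements are recorded for comparison only. Numbered references to~\cite{FGRSV} follow its arXiv version of August 2019.

\begin{theorem}[{\cite[Theorem 5.4, Corollary 5.5, Remark 5.6]{FGRSV}}]\label{thm:old}
Fix $\varsigma$. On $\varsigma$-chordal graphs, $\gen$ can be solved in $O((2\varsigma\opt^{\varsigma})^{\opt+1}n^{\varsigma})$ time and has at most $(2\varsigma\opt^{\varsigma})^{\opt}$ optimal supports. On these graphs $\inc$ is also FPT in $\opt$.
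\end{theorem}

\begin{theorem}[\cite{BLL}]
The problem $\mathrm{MR}(K_n,\R)$ can be solved in $2^{O(\opt)}n^{O(1)}$ time. Under the Exponential Time Hypothesis, it cannot be solved in $2^{o(\opt)}n^{O(1)}$ time.
\end{theorem}

\section{Structural Results}

The first lemma supplies the cycle to branch on. It refines \cite[Lemma 5.1]{FGRSV}, by the same splitting along a chord, so that the path in the cycle is a \emph{shortest} path.

\begin{lemma}\label{lem:cycle}
If $c$ is not metric, then some chordless cycle consists of an edge $h$ and a path $P$ with
\begin{equation}\label{eq:pair}
c(P)=d_c(h)<c(h).
\end{equation}
In $O(n^3)$ time one can find such a pair $(h,P)$ or conclude that $c$ is metric.
\end{lemma}

\begin{proof}
Since $d_c\ne c$, some edge $h$ and some path $P$ joining its ends satisfy \eqref{eq:pair}. Choose such a pair in which $P$ has the fewest edges. Suppose the cycle they form has a chord $f$, and let $Q$ be the subpath of $P$ joining the ends of $f$. Then $Q$ has at least two edges but fewer than $P$. As a subpath of a shortest path, it has $c(Q)=d_c(f)$. If $c(f)>c(Q)$, then $(f,Q)$ is a better pair. Otherwise, replacing $Q$ by $f$ in $P$ gives a better pair for $h$. So there is no chord.

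To find the pair, run Floyd--Warshall, comparing paths first by weight and then by number of edges. Among the edges $h$ with $d_c(h)<c(h)$, take one whose path has the fewest edges. If there is no such edge, $c$ is metric.
\end{proof}

The second lemma replaces any solution by a canonical one. This is the weighting computed by the \textsc{Verifier} of \cite[Proposition 3.3]{FGRSV}. Here it appears only in the analysis.

\begin{lemma}\label{lem:target}
Let $S$ be the support of a solution. Let $\hat w$ equal $M$ on $S$ and $w$ elsewhere, and put $t=d_{\hat w}$. Then $t=w$ outside $S$. In the increase only version, $t\ge w$ on all edges.
\end{lemma}

\begin{proof}
Let $x$ be the solution, and let $e$ be an edge with $x(e)\ge w(e)$. This includes every edge outside $S$, and every edge at all in the increase only version. Consider a path $P$ joining the ends of $e$. If $P$ meets $S$, then $\hat w(P)\ge M\ge w(e)$. If not, then $\hat w(P)=x(P)\ge x(e)\ge w(e)$. Hence $t(e)\ge w(e)$. For $e\notin S$ we also have $t(e)\le\hat w(e)=w(e)$.
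\end{proof}

\section{Fixed Parameter Analysis}

Hitting the broken chordless cycles of the input does not suffice. For example, take $K_4$ on the vertices $1,2,3,4$, with weight $1$ on the edges $12,23,34$, weight $3$ on $13,24$, and weight $5$ on $14$. The edges $13$ and $24$ meet every triangle but miss the broken cycle $1234$. Such cycles come to light if we keep a current weighting $c$ and look for broken cycles under $c$.

Given the pair $(h,P)$ of Lemma~\ref{lem:cycle}, we allow two kinds of move. To \textbf{raise} an edge of $P$ is to set its weight to $M$. To \textbf{lower} $h$ is to set its weight to $c(P)$. Both operations are familiar. Lowering solves the decrease only problem~\cite{GJ,FRV}, and raising followed by lowering computes weights once the support is known~\cite{FGRSV,BLL,FGM}. The new point is that they can be interleaved with the search for the support at the cost of two moves per edge. The key insight is:
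\begin{enumerate}[label=(\roman*)]
\item If no edge of $P$ needs to be raised, then lowering gives $h$ \emph{exactly} its weight in the canonical solution.
\end{enumerate}

Algorithm~\ref{alg} tries all moves, with budgets $r$ for raising and $\ell$ for lowering. We write $c[e\mapsto a]$ for $c$ with the weight of $e$ replaced by $a$.

\begin{algorithm}[ht]
\caption{Raise or Lower}\label{alg}
\begin{algorithmic}[1]
\Function{Search}{$c,r,\ell$}
  \If{$c$ is metric} report $c$ and \Return \EndIf
  \State Find $(h,P)$ by Lemma~\ref{lem:cycle}
  \If{$r>0$}
    \For{each edge $e$ of $P$} \Call{Search}{$c[e\mapsto M],\,r-1,\,\ell$} \EndFor
  \EndIf
  \If{$\ell>0$} \Call{Search}{$c[h\mapsto c(P)],\,r,\,\ell-1$} \EndIf
\EndFunction
\Statex
\Function{Repair}{$G,w$}
  \For{$k=0,1,2,\dots$}
    \If{\Call{Search}{$w,k,k$} reports a solution with support of size at most $k$}
      \State \Return that solution
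    \EndIf
  \EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:branch}
If $S$ is the support of a solution, then $\textsc{Search}(w,|S|,|S|)$ reports a solution whose support is contained in $S$.
\end{lemma}

\begin{proof}
Take $\hat w$ and $t$ from Lemma~\ref{lem:target}, and call $t(e)$ the \emph{target} of $e$. Start from $c=w$. As long as $c$ is not metric, take the pair $(h,P)$ that the algorithm finds for $c$. If some edge of $P$ is strictly below its target, raise one such edge. Otherwise lower $h$.

We show by induction that $c\le\hat w$, that $c=w$ outside $S$, and that each move is of one of two types:
\begin{enumerate}[label=(\alph*),nosep]
\item an edge strictly below its target is raised to $M$, which is at least its target;
\item an edge strictly above its target is lowered to exactly its target.
\end{enumerate}
The two conditions on $c$ hold at the start. Suppose they hold before a move. A raise has type~(a), since $t\le\hat w\le M$. If instead we lower $h$, then $t\le c$ on $P$. As $t$ is metric and $c\le\hat w$,
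\begin{equation}\label{eq:key}
t(h)\;\le\;t(P)\;\le\;c(P)\;=\;d_c(h)\;\le\;d_{\hat w}(h)\;=\;t(h).
\end{equation}
So $t(h)=c(P)<c(h)$, and the move has type~(b). Neither type touches an edge that is at its target, so by Lemma~\ref{lem:target} the moved edge lies in $S$. Its new weight is at most $M$, so both conditions on $c$ persist.

No move leaves an edge below its target, so each edge of $S$ is raised at most once. A lowered edge is at its target and never moves again, so each edge of $S$ is lowered at most once. The process therefore stops within the budgets, and it is a branch of $\textsc{Search}(w,|S|,|S|)$. It ends at a metric weighting that agrees with $w$ outside $S$. In the increase only version, each weight assigned to an edge $e$ is at least $t(e)\ge w(e)$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
On $\varsigma$-chordal graphs, Algorithm~\ref{alg} solves each of $\gen$ and $\inc$ in $O((4(\varsigma-1))^{\opt}n^3)$ time. The hidden constant does not depend on $\varsigma$.
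\end{theorem}

\begin{proof}
\textsc{Repair} returns nothing while $k<\opt$. By Lemma~\ref{lem:branch}, it returns an optimal solution when $k=\opt$.

Every path $P$ used has at most $\varsigma-1$ edges, since it forms a chordless cycle with $h$. A call in the recursion tree of $\textsc{Search}(w,k,k)$ is identified by its sequence of moves, each being ``lower'' or ``raise the $i$th edge of $P$'' with $1\le i\le\varsigma-1$. There are fewer than $2^{2k+1}$ patterns of raises and lowerings of length at most $2k$. Each pattern that occurs has at most $k$ raises, and so at most $(\varsigma-1)^k$ choices of indices. Thus there are fewer than $2(4(\varsigma-1))^k$ calls, each taking $O(n^3)$ time. Summing this geometric series over $k\le\opt$ gives the bound.
\end{proof}

For $k\ge1$ we have $(4\varsigma)^k\le(2\varsigma k^{\varsigma})^{k+1}$ and $\binom{2k}{k}\le(2k)^k$. Hence Theorem~\ref{thm:main} and the next corollary together imply all of Theorem~\ref{thm:old}.

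\begin{corollary}\label{cor:count}
On a $\varsigma$-chordal graph, each version has at most $\binom{2k}{k}(\varsigma-1)^k$ optimal supports, where $k=\opt$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:branch} and minimality, each optimal support is the support of the weighting at some leaf of $\textsc{Search}(w,k,k)$. Pad the move sequence of each leaf to one with exactly $k$ raises and $k$ lowerings. No leaf's sequence is a prefix of another's, so the padded sequences are distinct. There are at most $\binom{2k}{k}(\varsigma-1)^k$ of them.
\end{proof}

\begin{remark}
The proof also handles the interval version of~\cite{BLL}, where $0\le A_e\le w(e)\le B_e$ and a solution must satisfy $A_e\le x(e)\le B_e$. Use $B_e$ in place of $M$, both when raising $e$ and in defining $\hat w(e)$. A solution $x$ with support $S$ has $x\le\hat w$, so $x=d_x\le t\le\hat w$. This gives $t=w$ outside $S$ and $t(e)\ge A_e$, and so replaces Lemma~\ref{lem:target}. The other arguments are unaffected by zero weights, and the branch in Lemma~\ref{lem:branch} assigns only weights in $[t(e),B_e]$. On complete graphs this reproves the single exponential algorithmic bound of~\cite{BLL}, with deterministic running time $O(8^{\opt}n^3)$.
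\end{remark}

\section{Conclusion}

We showed that fixed parameter tractability of metric repair on $\varsigma$-chordal graphs follows from branching on one chordless cycle at a time, with inequality~\eqref{eq:key} guaranteeing progress. The algorithm need not know $\varsigma$, and it is FPT in $\varsigma$ and $\opt$ jointly.

A disjoint union of $k$ broken cycles with $\varsigma$ edges each has $\varsigma^k$ optimal supports for $\gen$, so Corollary~\ref{cor:count} is tight up to a factor of $4^k$. It would be interesting to close this gap. Another question is whether the kernel of~\cite{BLL} for complete graphs has a polynomial analogue for $\varsigma$-chordal graphs.

\end{document}
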